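\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\LQ}{\Lambda_{\Q}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{A short proof of mild mixing for special flows under piecewise constant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\k{a}czek, Lema\'nczyk and Lesigne proved that two arithmetic conditions on a
step function make the special flow under it, over a rotation with bounded
partial quotients, mildly mixing. We give an elementary proof of their theorem
by showing that certain sums of jumps are periods of every rigid set. The proof
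uses no joinings, no Ratner property and no prior knowledge of weak mixing.
\end{abstract}

\section{Introduction}

Mild mixing was introduced by Furstenberg and Weiss \cite{Fu-We} and lies
between weak mixing and mixing. A probability--preserving flow is mildly mixing
when it has no non--trivial rigid factor (see also \cite{Sch-Wa}). This note
gives a short proof of the theorem of Fr\k{a}czek, Lema\'nczyk and Lesigne
\cite{FLL} on mild mixing of special flows under step functions.

Consider an irrational rotation $Tx=x+\alpha$ of $\T=\R/\Z$ and a positive,
non--constant step function $f$ on $\T$. Write $\xi_1,\ldots,\xi_p\in[0,1)$ for
its discontinuities and $d_i=f(\xi_i^-)-f(\xi_i^+)$ for its jumps, so that
$\sum_i d_i=0$. Put
\[\Lambda=\Z+\Z\alpha,\qquad \LQ=\Q+\Q\alpha,\]
and call two indices $i,j$ \emph{linked} if
$\xi_i-\xi_j\in\LQ\setminus\Lambda$. The hypotheses of \cite{FLL} are:
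\begin{description}
\item[(P1)] if $\sum_{i=1}^p n_id_i=0$ with integers $n_i$ not all zero, then
the set $\{i:n_i\neq0\}$ contains a linked pair;
\item[(P2)] $\displaystyle\int_\T f(x)\,dx\notin\sum_{i=1}^p(\xi_i+\LQ)\,d_i$.
\end{description}

\begin{Example}
Both hypotheses hold for $f=\pi+\chi_{[0,1/2)}$ and any quadratic irrational
$\alpha$. The function $1+\chi_{[0,1/2)}$ satisfies only (P1), and the flow
under it has the eigenfunction $(x,s)\mapsto e^{2\pi is}$.
\end{Example}

The following is Theorem~1 of \cite{FLL}. We prove it in Section~\ref{secmm}.

\begin{Th}\label{main}
Let $\alpha$ have bounded partial quotients and let $f$ be a positive step
function for which (P1) and (P2) hold. Then the special flow $T^f$ is mildly
mixing.
\end{Th}

The proof in \cite{FLL} has four stages. Weak mixing is derived from a
coboundary criterion quoted from \cite{Ga-Le-Li}. Ratner's property is then
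verified. A theorem on joinings from \cite{Fr-Le} shows next that non--trivial
factors have finite fibers. Finally, rigid factors are excluded by means of an
idempotent self--joining and an analysis of the level sets of Birkhoff sums.
Kanigowski and Lema\'nczyk \cite{Ka-Le} later deduced mild mixing from Ratner's
property by a general argument about centralizers. This gives the shortest
earlier route to Theorem~\ref{main} that we know. It replaces the fourth stage,
but it still needs Ratner's property and the finite fiber theorem.

We work instead with a single set $A$, rigid along a sequence $(t_n)$. The
commutator of $T^f_{t_n}$ with a small horizontal translation almost preserves
$A$, because both maps do. If the translation has size $\vep/t_n$, then on a set
of measure bounded below this commutator equals $T^f_\rho$, where $\rho$ is a
non--zero sum of jumps. By ergodicity $\rho$ is a period of $A$
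(Section~\ref{secper}). Consequently $A$ is rigid along a whole arithmetic
progression. Applying the same lemma along that progression identifies the sums
of jumps that occur, and (P2) is contradicted. Thus one lemma excludes
eigenfunctions and all other rigid factors.

Several ingredients come from earlier work. From \cite{FLL} we take the counting
of jumps in a short arc and the two ways of applying (P1): to a sum of nearby
jumps, and to a relation between two commensurable sums. The closest argument in
spirit is that of Robertson \cite{Ro}, who proves mild mixing of linearly
recurrent interval exchanges of type W by comparing a rigid function on the two
sides of a discontinuity. Exploiting the drift of nearby orbits along the flow
is an idea of Ratner \cite{Ra}, and Lemma~\ref{comm} is a variant of Mautner's
classical argument \cite{Ma}. Lemma~\ref{dioph} is known (see
\cite[Lemma~3]{FLL} and \cite[Section~2.1]{Co-Pi}), and Lemma~\ref{erg} is a
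standard computation (cf.\ \cite[Section~2.1]{Gu-Pa}). All the lemmas are proved
below.

\section{Basic definitions and notation}

\subsection{Rigid sets and periods}
Let $(S_t)_{t\in\R}$ be an ergodic measurable flow on a standard probability
space $(X,\cb,\mu)$. A set $A\in\cb$ is \emph{rigid along} a sequence
$t_n\to+\infty$ if $\mu(S_{t_n}A\triangle A)\to0$. A rigid factor consists of
such sets. To prove mild mixing it therefore suffices to show that every rigid
set has measure $0$ or $1$.

The \emph{periods} of $A$ form the group
\[\Per(A)=\{t\in\R:\mu(S_tA\triangle A)=0\}.\]
It is closed, since $t\mapsto\mu(S_tA\triangle A)$ is continuous. If
$0<\mu(A)<1$, then $\Per(A)\neq\R$ by ergodicity, so $\Per(A)$ is either $\{0\}$
or $\tau\Z$ with $\tau>0$.

\subsection{Special flows}
We take $f$ right--continuous and put $a=\min f$, $b=\max f$. The flow $T^f$
acts on $X^f=\{(x,s):x\in\T,\ 0\leq s<f(x)\}$ by increasing $s$ at unit speed,
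the point $(x,f(x))$ being glued to $(x+\alpha,0)$. It is ergodic for the
normalized Lebesgue measure $\mu$. Write
$f^{(m)}(x)=\sum_{0\leq k<m}f(x+k\alpha)$. For $t>0$ we have
\begin{equation}\label{flow}
T^f_t(x,s)=\bigl(x+m\alpha,\;s+t-f^{(m)}(x)\bigr),
\end{equation}
where $m$ is determined by $f^{(m)}(x)\leq s+t<f^{(m+1)}(x)$. Since
$t<(m+1)b$ and $f(x)+(m-1)a<f(x)+t$,
\begin{equation}\label{mbound}
t/b-1<m<t/a+1.
\end{equation}

\subsection{Diophantine approximation}
We write $\{\theta\}$ for the fractional part of $\theta\in\R$ and $\|\theta\|$
for its distance to $\Z$. From now on $\alpha$ has bounded partial quotients.
Equivalently, there is $c>0$ such that
\begin{equation}\label{bad}
\|k\alpha\|\geq c/|k|\quad\text{for all }k\in\Z\setminus\{0\}.
\end{equation}
For real $M\geq1$ put
\[D_M(\theta)=M\min_{k\in\Z,\ |k|\leq M}\|\theta-k\alpha\|.\]

\begin{Lemma}\label{dioph}
(i) If $\theta\in\LQ\setminus\Lambda$, then $\inf_{M\geq1}D_M(\theta)>0$.

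(ii) If $K>0$ and $D_{Kn}(\theta)\to0$ as $n\to\infty$, then $\theta\in\Lambda$.
\end{Lemma}

\begin{proof}
(i) Take integers $h\geq1$ and $l$ with $h\theta\equiv l\alpha\pmod 1$, and let
$|k|\leq M$. If $l\neq hk$, then
\[h\|\theta-k\alpha\|\geq\|(l-hk)\alpha\|\geq\frac{c}{(|l|+h)M}.\]
If $l=hk$, then $\theta-k\alpha\in\frac1h\Z\setminus\Z$, so
$\|\theta-k\alpha\|\geq1/h$.

(ii) There are integers $k_n=O(n)$ with $\|\theta-k_n\alpha\|=o(1/n)$. Then
$\|(k_{n+1}-k_n)\alpha\|=o(1/n)$, and (\ref{bad}) forces $k_{n+1}=k_n$ for large
$n$. The final value $k$ satisfies $\|\theta-k\alpha\|=0$.
\end{proof}

By part (i) we can fix $0<\vep_0\leq c$ such that
\begin{equation}\label{eps0}
D_M(\xi_i-\xi_j)\geq\vep_0\quad\text{for all linked $i,j$ and all }M\geq1.
\end{equation}

\section{A property of piecewise constant roof functions}

For $C\subset\{1,\ldots,p\}$ put $d(C)=\sum_{i\in C}d_i$. The relation
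$\xi_i-\xi_j\in\Lambda$ divides the indices into \emph{orbit classes}. For each
orbit class $O$ fix $\eta_O\in\R$ and integers $l_i\geq0$ such that
\begin{equation}\label{eta}
\xi_i\equiv\eta_O+l_i\alpha\pmod1\quad\text{for }i\in O.
\end{equation}
The next lemma is the only place where (P2) is used.

\begin{Lemma}\label{erg}
Assume (P2). If $\tau>0$ and $d(O)\in\tau\Z\setminus\{0\}$ for every orbit class
$O$, then every set $A\subset X^f$ with period $\tau$ has measure $0$ or $1$.
\end{Lemma}

\begin{proof}
We have $f(x)=\int f+\sum_id_i\{x-\xi_i\}$. Indeed, as $\sum_id_i=0$, both sides
are right--continuous step functions with the same jumps and the same mean. By
(\ref{eta}), each function $\{x-\xi_i\}-\{x-\eta_O\}$ with $i\in O$ is a
telescoping sum, hence a coboundary. So for a measurable real function $u$,
\[f(x)-u(x+\alpha)+u(x)=\int f+\sum_Od(O)\{x-\eta_O\}.\]
Since $d(O)\in\tau\Z$ and $\sum_Od(O)=0$, the right side is congruent modulo
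$\tau$ to the constant
\[\gamma=\int f-\sum_Od(O)\eta_O.\]
Let $r\in\tau^{-1}\Z\setminus\{0\}$. Then $r\gamma\notin\Lambda$. Otherwise, for
any one class $O$ we would have $\gamma\in\LQ\,d(O)$, because $rd(O)$ is a
non--zero integer. By (\ref{eta}) this would give
$\int f\in\sum_i(\xi_i+\LQ)d_i$, against (P2).

After removing a null set we may assume that $T^f_\tau A=A$ exactly. The
functions $F_x(t)=\chi_A(T^f_t(x,0))$ are then $\tau$--periodic, and
$F_{x+\alpha}(t)=F_x(t+f(x))$. Hence the bounded function
\[\psi_r(x)=e^{-2\pi iru(x)}\int_0^\tau F_x(t)e^{-2\pi irt}\,dt\]
satisfies $\psi_r(x+\alpha)=e^{2\pi ir\gamma}\psi_r(x)$. As
$r\gamma\notin\Lambda$, the number $e^{2\pi ir\gamma}$ is not an eigenvalue of
$T$, so $\psi_r=0$ a.e. This holds for every
$r\in\tau^{-1}\Z\setminus\{0\}$. Thus for a.e.\ $x$ the function $F_x$ is a.e.\
constant. The constant is a $T$--invariant function of $x$, so $\mu(A)$ is $0$
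or $1$.
\end{proof}

\begin{Remark}
The relevant constant is $\gamma$, and not $\int f$ as in the criterion stated
in \cite[Proposition~2]{FLL}. For $f=1+\chi_{[0,1/2)}$ the function
$e^{2\pi if}=1$ is a coboundary although $\int f\notin\Lambda$. We make no use
of that criterion.
\end{Remark}

\section{Periods of rigid sets}\label{secper}

We begin with a fact about arbitrary ergodic flows.

\begin{Lemma}\label{comm}
Let $(S_t)$ be an ergodic flow on $(X,\cb,\mu)$ and let $A$ be rigid along
$(t_n)$. Let $R_n$ be automorphisms of $(X,\cb,\mu)$ such that
$\mu(R_nB\triangle B)\to0$ for all $B\in\cb$. If $\rho\notin\Per(A)$, then
\[\mu\{z:S_{t_n}R_nz=S_\rho R_nS_{t_n}z\}\to0.\]
\end{Lemma}

\begin{proof}
Put $U_n=S_{t_n}R_nS_{-t_n}R_n^{-1}$. The automorphism $R_nS_{t_n}$ maps the set
in question onto $E_n=\{w:U_nw=S_\rho w\}$. For any $B$, the sets $S_{-\rho}B$
and $U_n^{-1}B$ agree inside $E_n$, so
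\[\mu\bigl(E_n\cap(S_{-\rho}B\triangle B)\bigr)\leq\mu(U_n^{-1}B\triangle B)
\leq2\mu(S_{t_n}B\triangle B)+2\mu(R_nB\triangle B).\]
Apply this to $B=S_rA$, which is rigid along $(t_n)$. With
$W=S_{-\rho}A\triangle A$ we get $\mu(E_n\cap S_rW)\to0$ for every $r\in\R$.

Now $\mu(W)>0$, and every rational number is a period of
$\bigcup_{r\in\Q}S_rW$. This union therefore has full measure. So finitely many
of the sets $S_rW$ cover $X$ up to an arbitrarily small measure, and
$\mu(E_n)\to0$.
\end{proof}

We return to the flow $T^f$.

\begin{Lemma}\label{key}
Assume (P1). Let $A\subset X^f$ be rigid along $(t_n)$ and put $M_n=2t_n/a$. Let
$O$ be an orbit class and $0<\vep<\vep_0$. Then for every sufficiently large $n$
there is a set of indices $C\supset O$ such that
\begin{enumerate}
\item[(a)] $D_{M_n}(\xi_i-\xi_j)<\vep$ for all $i,j\in C$;
\item[(b)] $C$ contains no linked pair;
\item[(c)] $d(C)\in\Per(A)\setminus\{0\}$.
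\end{enumerate}
\end{Lemma}

\begin{proof}
Throughout the proof $n$ is large and $\delta_n=\vep/M_n$. For
$z=(x,s)\in X^f$ let $m=m_n(z)$ be the integer in (\ref{flow}) for $t=t_n$. By
(\ref{mbound}), $m<M_n$. Define
\[C_n(z)=\{i:\ \xi_i-k\alpha\in(x,x+\delta_n]\text{ for some }0\leq k<m\},\]
where $(x,x+\delta_n]$ is an arc of $\T$. Each set $C_n(z)$ satisfies (a) by its
definition, and hence (b) by (\ref{eps0}). By (P1), $d(C_n(z))\neq0$ whenever
$C_n(z)$ is non--empty. So we only need a point $z$ with $C_n(z)\supset O$ and
$d(C_n(z))\in\Per(A)$. Its existence will follow from the two estimates
\begin{gather}
\mu\{z:C_n(z)\supset O\}\geq\frac{\vep a^2}{4b^2},\label{big}\\
\mu\{z:d(C_n(z))\notin\Per(A)\}\to0.\label{small}
\end{gather}
Note that, by (\ref{bad}), the points $k\alpha$ with $0\leq k<M_n$ are more than
$\delta_n$ apart.

\emph{Proof of (\ref{big}).} Suppose that $\eta_O-k\alpha\in(x,x+\delta_n]$ for
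some $0\leq k<t_n/(2b)$. For every $i\in O$ this point equals
$\xi_i-(k+l_i)\alpha$, and $k+l_i<t_n/b-1<m$ since $n$ is large. Hence
$C_n(x,s)\supset O$ for all $0\leq s<a$. These $x$ fill at least $t_n/(2b)$
disjoint arcs of length $\delta_n$, of total length at least $\vep a/(4b)$. As
$X^f$ has area at most $b$, we obtain (\ref{big}).

\emph{Proof of (\ref{small}).} For each $i$, at most one of the points
$\xi_i-k\alpha$ with $0\leq k<m$ lies in $(x,x+\delta_n]$. Adding up the jumps
of $f^{(m)}$ in this arc gives
\begin{equation}\label{jumps}
f^{(m)}(x)-f^{(m)}(x+\delta_n)=d(C_n(z)).
\end{equation}
Let $R_n$ be the first return map to $X^f$ of the translation
$(x,s)\mapsto(x+\delta_n,s)$ of $\T\times[0,b)$. It is an automorphism of
$(X^f,\mu)$, and it coincides with the translation on
\[Y_n=\{(x,s)\in X^f:(x+\delta_n,s)\in X^f\}.\]
By continuity of translations in $L^1$, we have $\mu(Y_n)\to1$ and
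$\mu(R_nB\triangle B)\to0$ for every measurable $B\subset X^f$.

If $z$ and $T^f_{t_n}z$ both lie in $Y_n$, then by (\ref{flow}) and
(\ref{jumps}),
\begin{align*}
T^f_{t_n}R_nz&=T^f_{s+t_n}(x+\delta_n,0),\\
R_nT^f_{t_n}z&=\bigl(x+\delta_n+m\alpha,\;s+t_n-f^{(m)}(x)\bigr)
=T^f_{s+t_n-d(C_n(z))}(x+\delta_n,0).
\end{align*}
Thus, outside a set whose measure tends to zero,
\[T^f_{t_n}R_nz=T^f_{d(C_n(z))}R_nT^f_{t_n}z.\]
There are only finitely many numbers $d(C)$. Applying Lemma~\ref{comm} to each
of those that are not in $\Per(A)$ yields (\ref{small}).
\end{proof}

\begin{Remark}
By Lemma~\ref{key}, under (P1) alone every rigid set has a non--zero period.
Hence under (P1) the flow $T^f$ is mildly mixing if and only if it is weakly
mixing.
\end{Remark}

\section{Mild mixing}\label{secmm}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that there is a rigid set $A\subset X^f$ with $0<\mu(A)<1$. By
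Lemma~\ref{key} it has a non--zero period, so $\Per(A)=\tau\Z$ for some
$\tau>0$. In particular $A$ is rigid along $t_n=n\tau$. From now on we use
Lemma~\ref{key} with this sequence, so that $M_n=2\tau n/a$.

We claim that
\begin{equation}\label{rational}
\xi_i-\xi_j\in\LQ\quad\text{for all }i,j.
\end{equation}
Choose an integer $H\geq1$ such that $H(\xi_{i'}-\xi_{j'})\in\Lambda$ whenever
$\xi_{i'}-\xi_{j'}\in\LQ$. Fix $i,j$ and $0<\vep<\vep_0$. For large $n$, let
$C\ni i$ and $C'\ni j$ be the sets given by Lemma~\ref{key} for the orbit
classes of $i$ and $j$.

There exist $i'\in C$ and $j'\in C'$ with $\xi_{i'}-\xi_{j'}\in\LQ$. Indeed, if
$C$ and $C'$ meet, take $i'=j'$ in their intersection. If they are disjoint,
write $d(C)=q\tau$ and $d(C')=q'\tau$ with non--zero integers $q,q'$, and apply
(P1) to the relation $q'd(C)-q\,d(C')=0$. We obtain a linked pair in $C\cup C'$,
and by (b) it has one member in each set.

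Write $H(\xi_{i'}-\xi_{j'})\equiv l\alpha\pmod1$. The integer $l$ depends only
on the pair $(i',j')$, so $|l|\leq HM_n$ for large $n$. By (a) there are
integers $k,k'$ with $|k|,|k'|\leq M_n$ and
\[\|\xi_i-\xi_{i'}-k\alpha\|<\vep/M_n,\qquad
\|\xi_{j'}-\xi_j-k'\alpha\|<\vep/M_n.\]
Therefore
\[\|H(\xi_i-\xi_j)-(Hk+Hk'+l)\alpha\|<2H\vep/M_n,\]
and so $D_{3HM_n}(H(\xi_i-\xi_j))<6H^2\vep$ for all large $n$. Since $\vep$ can
be arbitrarily small, Lemma~\ref{dioph}(ii) with $K=6H\tau/a$ gives
$H(\xi_i-\xi_j)\in\Lambda$. This proves (\ref{rational}).

By (\ref{rational}), any two indices from different orbit classes are linked.
Hence in Lemma~\ref{key} condition (b) forces $C=O$, and (c) says that
$d(O)\in\tau\Z\setminus\{0\}$ for every orbit class $O$. Lemma~\ref{erg} now
shows that $\mu(A)$ is $0$ or $1$, a contradiction.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Co-Pi} J.-P.\ Conze, A.\ Pi\k{e}kniewska, {\em On multiple ergodicity
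of affine cocycles over irrational rotations}, arXiv:1209.3798.
\bibitem{Fr-Le} K.\ Fr\k{a}czek, M.\ Lema\'nczyk, {\em On mild mixing of special
flows over irrational rotations under piecewise smooth functions}, Ergod.\ Th.\
Dynam.\ Sys.\ {\bf 26} (2006), 719--738.
\bibitem{FLL} K.\ Fr\k{a}czek, M.\ Lema\'nczyk, E.\ Lesigne, {\em Mild mixing
property for special flows under piecewise constant functions},
arXiv:math/0703752. Statement numbers refer to this version.
\bibitem{Fu-We} H.\ Furstenberg, B.\ Weiss, {\em The finite multipliers of
infinite ergodic transformations}, Lecture Notes in Math.\ {\bf 668}, Springer,
Berlin, 1978, 127--132.
\bibitem{Ga-Le-Li} P.\ Gabriel, M.\ Lema\'nczyk, P.\ Liardet, {\em Ensemble
d'invariants pour les produits crois\'es de Anzai}, M\'em.\ Soc.\ Math.\ France
(N.S.) {\bf 47} (1991).
\bibitem{Gu-Pa} M.\ Guenais, F.\ Parreau, {\em Valeurs propres de
transformations li\'ees aux rotations irrationnelles et aux fonctions en
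escalier}, arXiv:math/0605250.
\bibitem{Ka-Le} A.\ Kanigowski, M.\ Lema\'nczyk, {\em Flows with Ratner's
property have discrete essential centralizer}, arXiv:1606.09374.
\bibitem{Ma} F.I.\ Mautner, {\em Geodesic flows on symmetric Riemann spaces},
Ann.\ of Math.\ (2) {\bf 65} (1957), 416--431.
\bibitem{Ra} M.\ Ratner, {\em Horocycle flows, joinings and rigidity of
products}, Ann.\ of Math.\ (2) {\bf 118} (1983), 277--313.
\bibitem{Ro} D.\ Robertson, {\em Mild mixing of certain interval exchange
transformations}, arXiv:1609.06003.
\bibitem{Sch-Wa} K.\ Schmidt, P.\ Walters, {\em Mildly mixing actions of locally
compact groups}, Proc.\ London Math.\ Soc.\ (3) {\bf 45} (1982), 506--518.
\end{thebibliography}

\end{document}
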